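\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}
\title{The limiting trajectory of tug-of-war}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{91A15, 35J94, 60F17, 60H10}
\keywords{tug-of-war, infinity Laplacian, optimal play, scaling limit}
\maketitle

\section{Introduction and preliminaries}

\subsection{Overview}
In \textbf{$\eps$-tug-of-war}, two players repeatedly toss a fair coin for the right to move a token a distance at most $\eps$. Peres, Schramm, Sheffield and Wilson \cite{PSSW} showed that, when the running payoff $f$ is zero or bounded away from zero, the value $u^\eps$ of this game converges to the solution $u$ of
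\[
\Delta_\infty u:=|\nabla u|^{-2}\,\nabla u\cdot D^2u\,\nabla u=-2f .
\]
They also asked whether the optimally played game itself converges \cite[Section~7]{PSSW}. Supposing that $u$ is $C^2$ with nonzero gradient, and that the players steer by $u$ rather than by $u^\eps$, they arrived at the stochastic differential equation
\begin{equation}\label{e.sde}
dX_t=\nu(X_t)\,dB_t+(D\nu\,\nu)(X_t)\,dt,\qquad \nu:=\frac{\nabla u}{|\nabla u|},
\end{equation}
where $B$ is a one-dimensional Brownian motion. They conjectured that optimal play has the same limit. They left open what the limit should be when $u$ is not $C^2$, as is often the case, so that the drift in \eqref{e.sde} is undefined.

We treat both questions in every dimension. Some way of breaking ties is needed, because already in an annulus there are optimal plays with no scaling limit (Section~\ref{s.annulus}). We break ties by letting the token tremble before each move, so slightly that the total displacement due to trembling tends to zero. For this game we prove the following.
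\begin{enumerate}
\item The gradients $\nabla u^\eps$ converge locally uniformly to $\nabla u$.
\item For arbitrary Lipschitz boundary data, optimal play is tight away from the critical points of $u$. Every limit solves a form of \eqref{e.sde} that involves only first derivatives of $u$.
\item Where $u$ is $C^{1,1}$, the limit is unique. In particular, where $u$ is $C^2$, optimal play converges to a solution of \eqref{e.sde}, as conjectured.
\end{enumerate}

The difficulty is one of precision. The game lasts about $\eps^{-2}$ turns, so an error of order $\eps$ in the direction of each move can change the drift by order one. We do not locate the optimal moves this accurately. Instead we use two exact identities: each move is parallel to $\nabla u^\eps$ at its \emph{endpoint}, and when $f=0$ the gradient $\nabla u^\eps$ is a \emph{martingale} along optimal play. Together they exhibit the drift as a quadratic covariation, which passes to the limit once $\nabla u^\eps$ converges.

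Our results have limitations. They concern the game with a tremble, and for nonsmooth $u$ we obtain in general only subsequential limits. They use the recent $C^{1,\alpha}$ estimate for infinity harmonic functions, and they do not settle the conjecture that the optimal $\alpha$ is $1/3$ in every dimension.

\subsection{Tug-of-war with a tremble}
Throughout, $\Omega\subset\R^n$ is bounded and open, the terminal payoff $F:\R^n\to\R$ is bounded and Lipschitz, and the running payoff $f$ is in $C^2(\R^n)$. Fix
\[
\gamma\in(1,3/2),\qquad \eta:=\eps^\gamma .
\]
Also fix a smooth probability density $\phi$, supported in the unit ball, which is a nonincreasing function of $|x|$. Put $\phi_\rho(x)=\rho^{-n}\phi(x/\rho)$.

The token starts at $x_0\in\Omega$. At turn $k$ it is first displaced to $y_k=x_{k-1}+\eta\,\xi_k$, where $\xi_k$ has density $\phi$. A fair coin $\sigma_k=\pm1$ is then tossed, and the winner (player I if $\sigma_k=1$) chooses $x_k$ with $|x_k-y_k|\le\eps$. All the $\xi_k$ and $\sigma_k$ are independent. When $x_k\notin\Omega$, play stops and player II pays player I the amount $F(x_k)+\eps^2\sum_{j<k}f(x_j)$.

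Write
\[
T^\rho v(x)=\sup_{|y-x|\le\rho}v(y),\qquad T_\rho v(x)=\inf_{|y-x|\le\rho}v(y),
\]
\[
\M v=\tfrac12\,(T^\eps v+T_\eps v),\qquad \A v=\phi_\eta*\M v .
\]
Conditioning on the first turn leads to the equation
\begin{equation}\label{e.dpp}
u^\eps=\A u^\eps+\eps^2f\ \text{ in }\Omega,\qquad u^\eps=F\ \text{ in }\R^n\setminus\Omega .
\end{equation}
We call any bounded Borel solution of \eqref{e.dpp} a \textbf{value function}. Value functions exist for small $\eps$ (Section~\ref{s.lip}), and by \eqref{e.dpp} they are $C^1$ in $\Omega$. Our results hold for every choice of them. By \textbf{optimal play} we mean that player I always moves to a maximum of $u^\eps$ in $\overline B_\eps(y_k)$ and player II to a minimum.

\begin{theorem}\label{t.grad}
There is an $\alpha=\alpha(n,\gamma)>0$ such that for every open $V\Subset\Omega$ and all small $\eps$,
\begin{equation}\label{e.holder}
|\nabla u^\eps(x)|\le C,\qquad |\nabla u^\eps(x)-\nabla u^\eps(y)|\le C\,(|x-y|+\eps)^\alpha\qquad(x,y\in V),
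\end{equation}
with $C$ independent of $\eps$. Every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{e.conv}
u^\eps\to u\ \text{ uniformly},\qquad \nabla u^\eps\to\nabla u\ \text{ locally uniformly in }\Omega,
\end{equation}
where $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ is a viscosity solution of $\Delta_\infty u=-2f$ with boundary values $F$. If $f=0$, $\inf_\Omega f>0$ or $\sup_\Omega f<0$, then \eqref{e.conv} holds without passing to a subsequence, and $u$ is the continuum value of \cite{PSSW}.
\end{theorem}

\subsection{Limiting trajectories}
From now on $\eps\to0$ in such a way that \eqref{e.conv} holds. Let $V\Subset\Omega$ be an open set that contains $x_0$ and satisfies $\nabla u\ne0$ on $\overline V$. Square brackets denote quadratic covariation.

\medskip
\noindent\textbf{Definition.}
Let $B$ be a one-dimensional Brownian motion with respect to some filtration. Let $X$ be a continuous adapted process, started at $x_0$ and stopped at the first time $\tau$ at which it leaves $V$. We call $X$ a \textbf{tug-of-war trajectory} for $u$ in $V$ if
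\begin{equation}\label{e.mart}
M_t:=\nabla u(X_t)+\int_0^{t\wedge\tau}\nabla f(X_s)\,ds\quad\text{is a martingale}
\end{equation}
and
\begin{equation}\label{e.traj}
X_t=x_0+\int_0^{t\wedge\tau}\nu(X_s)\,dB_s+[\nu(X),B]_t .
\end{equation}

\medskip
Condition \eqref{e.mart} makes $\nu(X)$ a semimartingale, so \eqref{e.traj} is meaningful for $u\in C^1$. It says that $dX=\nu(X)\,dB$, with the integrand evaluated at the right endpoint of each time step. Let $N(q)=q/|q|$. By the Kunita--Watanabe inequality, $d[M,B]_t=\kappa_t\,dt$ for a process $\kappa$ with $\int_0^t|\kappa_s|^2\,ds\le[M]_t$, where $[M]$ is the sum of the quadratic variations of the components. By It\^o's formula, \eqref{e.traj} therefore reads
\begin{equation}\label{e.ito}
dX_t=\nu(X_t)\,dB_t+b_t\,dt,\qquad b_t=DN(\nabla u(X_t))\,\kappa_t\qquad(t<\tau).
\end{equation}
The drift $b_t$ is orthogonal to $\nu(X_t)$. On any open set where $u$ is $C^2$ we have $d[\nu(X),B]=D\nu(X)\,d[X,B]=(D\nu\,\nu)(X)\,dt$, so there \eqref{e.ito} is exactly \eqref{e.sde}.

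Under optimal play, let $k_V=\min\{k:x_k\notin V\}$ and
\[
X^\eps_t:=x_{\lfloor t/\eps^2\rfloor\wedge k_V}.
\]

\begin{theorem}\label{t.limit}
For small $\eps$, the optimal moves up to turn $k_V$ are almost surely unique, and $\E\,k_V\le C\eps^{-2}$. The laws of $X^\eps$ are tight, and their limit points are carried by continuous paths. Every limit point, stopped on leaving $V$, is a tug-of-war trajectory for $u$, and its drift satisfies $\E\int_0^\tau|b_t|^2\,dt<\infty$.
\end{theorem}

In particular, although $\nabla u$ is in general only H\"older continuous, it has finite quadratic variation along the limiting game.

\begin{theorem}\label{t.unique}
Suppose that $\nabla u$ is Lipschitz on $\overline V$. Then all tug-of-war trajectories for $u$ in $V$ that start at $x_0$ have the same law. Let $X$ be one of them, and let $V_a=\{x\in V:\dist(x,\partial V)>a\}$. For all but countably many $a\in(0,\dist(x_0,\partial V))$, the process $X^\eps$ stopped on leaving $V_a$ converges in law to $X$ stopped on leaving $V_a$. If $u\in C^2(V)$, then $X$ solves \eqref{e.sde}.
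\end{theorem}

The Lipschitz hypothesis is not always needed. In Section~\ref{s.examples} we identify the limit for Aronsson's function $|x_1|^{4/3}-|x_2|^{4/3}$, including its behavior on the singular lines. It turns out to obey the Loewner equation of $\mathrm{SLE}_8$.

\subsection{Earlier work}
Atar and Budhiraja \cite{AB1} constructed a stochastic differential game whose value solves $\Delta_\infty u=-2f$ when $f$ does not vanish. In \cite{AB2} they showed that, for sufficiently smooth $u$ without critical points, suitable nearly optimal plays of that continuous-time game converge to a diffusion of the form \eqref{e.sde}. This is the closest result to ours that we know of. Tug-of-war with noise of size comparable to $\eps$ was introduced by Peres and Sheffield \cite{PS}; such noise survives in the limit and produces the $p$-Laplacian.

Planar infinity harmonic functions were shown to be $C^1$ by Savin \cite{Savin}, $C^{1,\alpha}$ by Evans and Savin \cite{ESa}, and $C^{1,1/3}$ by Xu \cite{Xu}. In higher dimensions, Evans and Smart \cite{ES1} proved everywhere differentiability. We use the following estimate, which is Theorem~1.1 of the preprint \cite{OAI}. It is stated there for $n\ge3$, and lower dimensions follow by adding dummy variables.

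\begin{theorem}[\cite{OAI}]\label{t.oai}
There are $\alpha_0\in(0,1/3]$ and $C$, depending only on $n$, such that every bounded infinity harmonic function $w$ in $B_1\subset\R^n$ is $C^1$ in $B_{1/2}$ and satisfies
\[
|\nabla w(x)-\nabla w(y)|\le C\,|x-y|^{\alpha_0}\osc_{B_1}w\qquad(x,y\in B_{1/2}).
\]
\end{theorem}

Several of our tools are borrowed. The passage from infinity harmonic functions to discrete supersolutions is due to Armstrong and Smart \cite{AS}. Lemma~\ref{l.patch} is a form of the backtracking strategy of \cite{PSSW} and of the patching construction of \cite{CGW}. Concave perturbation and inf-convolution were combined to obtain convergence rates by Bungert \cite{Bu}. Lemma~\ref{l.mirror} is a reflection coupling \cite{LR}, a method applied to games by Luiro and Parviainen \cite{LP}. The gradient martingale is a discrete counterpart of the differentiated equation that underlies the adjoint method of Evans and Smart \cite{ES2}.

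\medskip
Section~\ref{s.approx} compares $u^\eps$ with infinity harmonic functions on small balls, and Section~\ref{s.grad} deduces Theorem~\ref{t.grad}. Theorems~\ref{t.limit} and~\ref{t.unique} are proved in Sections~\ref{s.limit} and~\ref{s.unique}. Section~\ref{s.examples} contains examples and counterexamples, and Section~\ref{s.open} some questions.

In the proofs we abbreviate $v=u^\eps$, assume that $\eps$ is small, and set
\[
\beta:=\gamma-1,\qquad \mu:=\eta/\eps=\eps^\beta .
\]
Constants $c,C>0$ may depend on $\Omega,V,F,f,\gamma,\phi$ and $\inf_V|\nabla u|$, but never on $\eps$.

\section{Approximation by infinity harmonic functions}\label{s.approx}

\subsection{A Lipschitz estimate}\label{s.lip}
We begin with a comparison principle. Let $D\subset\Omega$, and let $D^+$ be its $2\eps$-neighborhood. If $\Phi$ is bounded and continuous on $D^+$, then
\begin{equation}\label{e.comp}
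\A\Phi+\eps^2(f+1)\le\Phi\ \text{ in }D\quad\Longrightarrow\quad
\sup_D\,(v-\Phi)\le\sup_{D^+\setminus D}(v-\Phi).
\end{equation}
Indeed, \eqref{e.dpp} gives $v-\Phi\le\sup_{D^+}(v-\Phi)-\eps^2$ everywhere in $D$.

Let $\psi(\rho)=\rho-a\rho^{1+\beta}$, with $a>0$ so small that $\frac12\le\psi'\le1$ on $[0,\diam\Omega+3]$. For $z$ within distance $1$ of $\Omega$, put $\Psi(x)=\psi(|x-z|)$. We claim that
\begin{equation}\label{e.barrier}
\A\Psi(x)\le\Psi(x)-c\,\eps^2\qquad\text{if }x\in\Omega\text{ and }\rho:=|x-z|\ge3\eps .
\end{equation}
Let $y=x+\eta\xi$ and $\rho'=|y-z|$, where $\xi$ has density $\phi$. Then
\[
\M\Psi(y)=\tfrac12\bigl(\psi(\rho'+\eps)+\psi(\rho'-\eps)\bigr)\le\psi(\rho')-c\,\eps^2\rho^{\beta-1}.
\]
Since $\psi$ is concave and $\E\rho'\le(\rho^2+\eta^2)^{1/2}$, we have $\E\psi(\rho')\le\psi(\rho)+\eta^2/\rho$. Finally, $\eta^2/\rho\le\mu\,\eps^2\rho^{\beta-1}$ because $\mu\le\rho^\beta$. As $\mu\to0$, this proves \eqref{e.barrier}.

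Value functions can now be constructed. Take $z$ at distance $1$ from $\Omega$ and $K$ large. Start from the function equal to $\sup|F|+K\Psi$ in $\Omega$ and to $F$ elsewhere, and iterate the right side of \eqref{e.dpp}. By \eqref{e.barrier}, the iterates decrease and stay above $-\sup|F|-K\Psi$ in $\Omega$. The convolution makes them equicontinuous in $\Omega$, so they converge uniformly to a solution.

\begin{lemma}\label{l.lip}
There is an $L$, independent of $\eps$, such that
\[
|v(x)-v(z)|\le L\,(|x-z|+\eps)\qquad(x,z\in\R^n).
\]
\end{lemma}

\begin{proof}
Let $z\in\overline\Omega$, and suppose that $v(x)-v(z)\le L_0(|x-z|+\eps)$ for all $x\notin\Omega$. We show that the same holds for all $x$, with a larger constant. Put
\[
m_j=\sup\{v(x)-v(z):|x-z|\le j\eps/2\},\qquad 0\le j\le6,
\]
so that $m_0=0$. Apply \eqref{e.comp} in $\Omega\setminus\overline B_{3\eps}(z)$ to $\Phi=K\Psi$, with $K\ge2L_0$ large. This gives
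\begin{equation}\label{e.lip1}
v(x)-v(z)\le K|x-z|+m_6+L_0\eps\qquad(x\in\R^n).
\end{equation}
Suppose $x\in\Omega$ and $|x-z|\le j\eps/2$, where $1\le j\le6$. After the tremble, player II can move into $\overline B_{(j-1)\eps/2}(z)$, while player I cannot leave $\overline B_{5\eps}(z)$. Hence \eqref{e.dpp} and \eqref{e.lip1} give $m_j\le\frac12(m_6+m_{j-1})+C\eps$, that is,
\[
m_6-m_j\ge\tfrac12\,(m_6-m_{j-1})-C\eps .
\]
Six iterations yield $m_6\le C\eps$, and \eqref{e.lip1} is then the desired bound. The same argument applies to $-v$.

The supposition holds for $z\in\partial\Omega$, because $F$ is Lipschitz. Passing through a boundary point on the segment from $x$ to $z$, we obtain the lemma whenever one of the two points lies outside $\Omega$. This in turn verifies the supposition for every $z\in\Omega$.
\end{proof}

\subsection{Comparison on a small ball}
To absorb the tremble and the running payoff we need strict supersolutions. The first step is to remove flat spots.

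\begin{lemma}\label{l.patch}
Let $w_1:\R^n\to\R$ be continuous and satisfy $\M w_1\le w_1$ in a ball $B'$ of radius at most $r$. For each $s>0$ there is a function $W$ with $w_1\le W\le w_1+2s(r+\eps)$ such that
\[
\M W\le W\quad\text{and}\quad W-T_\eps W\ge s\eps\qquad\text{in }B'.
\]
\end{lemma}

\begin{proof}
Let $S=w_1-T_\eps w_1$. The hypothesis says that $T^\eps w_1-w_1\le S$ in $B'$. Let $G=\{S\ge s\eps\}\cup(\R^n\setminus B')$, and call two points neighbors if their distance is at most $\eps$. Define
\[
W(x)=\inf\,\{w_1(z_k)+ks\eps\},
\]
the infimum being over chains of neighbors $x=z_0,\dots,z_k$ whose only point in $G$ is $z_k$. Thus $W=w_1$ on $G$. Each step of such a chain changes $w_1$ by at most $s\eps$, and some chain has at most $r/\eps+1$ steps. This gives the two bounds on $W$.

Suppose $x\notin G$. Then $T_\eps W(x)=W(x)-s\eps$. A neighbor $y\notin G$ has $W(y)\le W(x)+s\eps$. A neighbor $y\in G$ has $W(y)=w_1(y)\le w_1(x)+s\eps\le W(x)+s\eps$. Both assertions follow at $x$.

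Suppose $x\in G\cap B'$, and let $y$ minimize $w_1$ among its neighbors. If $y\in B'$, then $S(y)\ge w_1(x)-w_1(y)=S(x)$. So $y\in G$ in any case, and $T_\eps W(x)\le W(x)-S(x)$. At neighbors in $G$ we have $W\le W(x)+S(x)$, and at the others $W\le W(x)+s\eps\le W(x)+S(x)$. Again both assertions follow.
\end{proof}

\begin{lemma}\label{l.approx}
There is an $r_0>0$ with the following property. If $\eps\le r\le r_0$ and $B_r(z)\subset\Omega$, then some $L$-Lipschitz infinity harmonic function $w$ in $B_r(z)$ satisfies
\[
|v-w|\le C\,\bigl(r^{1+\beta/3}+\eps\bigr)\qquad\text{in }B_r(z).
\]
\end{lemma}

\begin{proof}
We may assume that $z=0$ and $r>3\eps$. By Lemma~\ref{l.lip}, the $L$-Lipschitz function $\tilde v(x)=\inf_y\{v(y)+L|x-y|\}$ is within $L\eps$ of $v$. Let $w$ equal $\tilde v$ outside $B_r$ and be its absolutely minimal extension inside. Then $w$ is $L$-Lipschitz on $\R^n$. Adding a constant, we may assume $w(0)=0$. Put
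\[
s=K(r+\mu)^{1/3},\qquad \delta=sr+\eps,\qquad\text{where }K^3=\sup_\Omega|f|+1 .
\]
Note that $s$ is small when $r_0$ and $\eps$ are. Since $r+\mu\le2r^\beta$, it suffices by symmetry to prove $v\le w+C\delta$ in $B_r$.

Comparison with cones gives $T_\eps w\ge\frac12(w+T_{2\eps}w)$ in $B':=B_{r-2\eps}$. Also $T^\eps T_\eps w\le w$ and $T_\eps T_\eps w=T_{2\eps}w$. Hence $w_1=T_\eps w$ satisfies $\M w_1\le w_1$ in $B'$. Let $W$ be given by Lemma~\ref{l.patch}. In $B_{3r}$ we have $|W|\le Cr$, and for small $s$ the function $\theta(t)=t-st^2/r$ is increasing on $[-3Cr,3Cr]$. Set $W_2=\theta(W)$. Then $|W_2-w|\le C\delta$ in $B_{3r}$. With $d=W-T_\eps W\ge s\eps$, we have
\begin{equation}\label{e.strict}
\M W_2\le\tfrac12\bigl(\theta(W+d)+\theta(W-d)\bigr)\le W_2-s^3\eps^2/r\qquad\text{in }B'.
\end{equation}

Next define
\[
\Phi(x)=\inf_{y\in B_{3r}}\Bigl\{W_2(y)+\frac{|x-y|^2}{sr}\Bigr\},\qquad x\in B_{2r}.
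\]
A point $y$ that does at least as well as $x$ in this infimum satisfies $|x-y|^2/(sr)\le L|x-y|+C\delta$, and hence $|x-y|\le C\delta$. It follows that $|\Phi-w|\le C\delta$. Because $\Phi(x+h)\le W_2(y+h)+|x-y|^2/(sr)$, it also follows that \eqref{e.strict} holds for $\Phi$ in $B_{r-C\delta}$. Moreover, $\Phi(x)-|x|^2/(sr)$ is concave, so $\phi_\eta*\Phi\le\Phi+\eta^2/(sr)$. Thus in $D=B_{r-C'\delta}$, for a suitable $C'$,
\[
\A\Phi\le\Phi-\frac{\eps^2}{r}\Bigl(s^3-\frac{\mu^2}{s}\Bigr)\le\Phi-K^3\eps^2,
\]
where we used $s\ge\mu$. Within distance $C'\delta$ of $\partial B_r$ we have $|v-w|\le C\delta$, since $w=\tilde v$ on $\partial B_r$. This settles the case in which $D$ is empty. Otherwise \eqref{e.comp} completes the proof.
\end{proof}

\section{Convergence of the gradients}\label{s.grad}

Let $V\Subset V'\Subset\Omega$ be arbitrary open sets. We first show that $v$ is within $O(\eps)$ of a function with a H\"older gradient. An error of this size could still hide oscillations of order one in $\nabla v$, and the second step uses the tremble to exclude them.

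\begin{lemma}\label{l.coarse}
There are $\alpha_1=\alpha_1(n,\gamma)\in(0,1)$ and a smooth function $\hat v$ such that, for $x,y\in V'$,
\[
|v(x)-\hat v(x)|\le C\eps,\qquad|\nabla\hat v(x)|\le C,\qquad|\nabla\hat v(x)-\nabla\hat v(y)|\le C|x-y|^{\alpha_1}.
\]
\end{lemma}

\begin{proof}
Let $z$ lie in a fixed compact neighborhood of $\overline{V'}$ in $\Omega$, let $r$ be small, and let $\eps\le\rho\le r/2$. Apply Theorem~\ref{t.oai} to the function $w$ of Lemma~\ref{l.approx}. This gives an affine function $\ell$ with
\[
\sup_{B_\rho(z)}|v-\ell|\le C\bigl(\rho^{1+\alpha_0}r^{-\alpha_0}+r^{1+\beta/3}+\eps\bigr).
\]
Take $r=\rho^\lambda$ with $\lambda=(1+\beta/6)^{-1}$, and put
\[
\alpha_1=\min\{\alpha_0(1-\lambda),\ \lambda(1+\beta/3)-1\},\qquad\rho_*=\eps^{1/(1+\alpha_1)}.
\]
Then $\sup_{B_\rho(z)}|v-\ell|\le C\rho^{1+\alpha_1}$ for $\rho_*\le\rho\le\rho_0$, where $\rho_0>0$ does not depend on $\eps$. Convolution with $\phi_\rho$ preserves affine functions. So for $\rho_*\le\rho\le\rho_0/2$, the functions $v_\rho=\phi_\rho*v$ satisfy at $z$
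\[
|v_\rho-v|\le C\rho^{1+\alpha_1},\qquad|\nabla v_\rho-\nabla v_{2\rho}|\le C\rho^{\alpha_1},\qquad|D^2v_\rho|\le C\rho^{\alpha_1-1}.
\]
Let $\hat v=v_{\rho_*}$. Its gradient is bounded by Lemma~\ref{l.lip}, so the H\"older bound need only be checked when $|x-y|$ is small. Choose the least $j\ge0$ with $\rho:=2^j\rho_*\ge|x-y|$. Summing the second inequality over the scales $\rho_*,\dots,\rho/2$ at both $x$ and $y$, and using the third at scale $\rho$, gives the bound.
\end{proof}

\begin{lemma}\label{l.mirror}
There is an $\alpha_2=\alpha_2(n,\gamma)>0$ such that $|\nabla v-\nabla\hat v|\le C\eps^{\alpha_2}$ in $V$.
\end{lemma}

\begin{proof}
Fix $z\in V$ and a unit vector $e$. We follow two tokens whose difference is parallel to $e$. They receive mirror-image trembles and then make identical moves. Let $J=\lceil\eps^{1/2-\gamma}\rceil$. Since $\gamma<3/2$, we have $J\eps\to0$, so all points used below lie in $V'$. For $0\le j\le J$ and $0<s\le(j+1)\eta$, put
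\[
H_j(s)=\sup_{|x-z|\le2j\eps}\bigl(v(x+se)-v(x-se)\bigr).
\]
For $h\perp e$ and $t\in\R$, the kernel
\[
k(h,t)=\phi_\eta(h+(t-s)e)-\phi_\eta(h+(t+s)e)
\]
is odd in $t$. It is nonnegative for $t>0$, because $\phi$ is radially nonincreasing. We have
\begin{multline*}
\A v(x+se)-\A v(x-se)\\
=\int_0^\infty\!\!\int_{e^\perp}\bigl(\M v(x+h+te)-\M v(x+h-te)\bigr)\,k(h,t)\,dh\,dt .
\end{multline*}
Since $\M$ is monotone and commutes with translations and with adding constants,
\[
\M v(y+te)-\M v(y-te)\le\sup_{|y'-y|\le\eps}\bigl(v(y'+te)-v(y'-te)\bigr).
\]
Let $p$ be the density of $\eta\,\xi\cdot e$. The last two displays and \eqref{e.dpp} give, for $j<J$,
\begin{equation}\label{e.rec}
H_j(s)\le\int_0^\infty H_{j+1}(t)\,\bigl(p(t-s)-p(t+s)\bigr)\,dt+C\eps^2s .
\end{equation}
The kernel here is nonnegative. If $H_{j+1}$ is replaced by an odd function $g$, the integral becomes $(p*g)(s)$, which is again odd in $s$. By Lemma~\ref{l.coarse},
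\[
H_J(t)\le C\eps\,\sign(t)+2\Lambda t,\qquad\text{where }\Lambda=e\cdot\nabla\hat v(z)+C(J\eps)^{\alpha_1}.
\]
Iterating \eqref{e.rec} therefore yields
\[
H_0(s)\le C\eps\,\Pr\bigl[\,|Z|<s\,\bigr]+2\Lambda s+CJ\eps^2s,
\]
where $Z$ is a sum of $J$ independent variables with density $p$. By Fourier inversion, the density of $Z$ is at most $C/(\eta\sqrt J)$. Divide by $2s$ and let $s\to0$ to get
\[
e\cdot\bigl(\nabla v(z)-\nabla\hat v(z)\bigr)\le C\Bigl(\frac{\eps}{\eta\sqrt J}+(J\eps)^{\alpha_1}+J\eps^2\Bigr).
\]
Finally, $J\eps\le2\eps^{3/2-\gamma}$ and $\eps/(\eta\sqrt J)\le\eps^{(3/2-\gamma)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.grad}]
The last two lemmas give \eqref{e.holder} with $\alpha=\min\{\alpha_1,\alpha_2\}$. Together with Lemma~\ref{l.lip} and the Arzel\`a--Ascoli theorem, they give \eqref{e.conv} along a subsequence, with $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ and $u=F$ on $\partial\Omega$.

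Let $\varphi\in C^2$, and suppose that $\varphi-u$ has a strict local minimum at $x_*\in\Omega$. Then $\varphi-v$ has local minima $x_\eps\to x_*$, at which \eqref{e.dpp} gives $\A\varphi-\varphi\ge-\eps^2f$. If $y$ tends to $x_*$ and $y+h$ maximizes $\varphi$ on $\overline B_\eps(y)$, then
\[
\M\varphi(y)\le\tfrac12\bigl(\varphi(y+h)+\varphi(y-h)\bigr)=\varphi(y)+\tfrac12\,h\cdot D^2\varphi(x_*)h+o(\eps^2).
\]
The tremble contributes only $O(\eta^2)=o(\eps^2)$. We conclude that $\Delta_\infty\varphi(x_*)\ge-2f(x_*)$ if $\nabla\varphi(x_*)\ne0$, and also if $\nabla\varphi(x_*)=0$ and $D^2\varphi(x_*)$ is a nonnegative multiple of the identity. The case of a negative multiple reduces to the first case by translating the test function, as in the proof of \cite[Theorem~1.7]{PSSW}. So $u$ is a subsolution, and by symmetry a supersolution. Under the sign conditions on $f$, the solution with boundary values $F$ is unique and equals the continuum value \cite[Corollary~1.9]{PSSW}.
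\end{proof}

\section{The gradient martingale and the scaling limit}\label{s.limit}

We return to a set $V$ with $\nabla u\ne0$ on $\overline V$. By \eqref{e.conv}, $c\le|\nabla v|\le C$ in a fixed neighborhood of $\overline V$. Put $q_k=\nabla v(x_k)$, and let $\mathcal F_k$ be the $\sigma$-field generated by the first $k$ turns.

\begin{lemma}\label{l.exact}
On the event $\{k\le k_V\}$, the optimal move $x_k$ is almost surely unique, and
\begin{align}
x_k-x_{k-1}&=\eta\,\xi_k+\eps\,\sigma_k\,N(q_k),\label{e.step}\\
\E[\,q_k\mid\mathcal F_{k-1}]&=q_{k-1}-\eps^2\nabla f(x_{k-1}).\label{e.qmart}
\end{align}
\end{lemma}

\begin{proof}
The functions $T^\eps v$ and $T_\eps v$ are Lipschitz on $B_\eta(x_{k-1})$, and $y_k$ has a conditional density. So almost surely both are differentiable at $y=y_k$. Let $y^+$ be any maximum point of $v$ in $\overline B_\eps(y)$. The function $h\mapsto T^\eps v(y+h)-v(y^++h)$ is nonnegative and vanishes at $h=0$, whence
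\[
\nabla v(y^+)=\nabla T^\eps v(y).
\]
Since $\nabla v\ne0$ in the ball, $y^+$ lies on its boundary and $y^+=y+\eps N(\nabla v(y^+))$. In particular $y^+$ is unique. Likewise the minimum point $y^-$ is unique, and it satisfies $\nabla v(y^-)=\nabla T_\eps v(y)$ and $y^-=y-\eps N(\nabla v(y^-))$. This proves \eqref{e.step}. Differentiating \eqref{e.dpp} gives
\[
\nabla v=\tfrac12\,\phi_\eta*(\nabla T^\eps v+\nabla T_\eps v)+\eps^2\nabla f\qquad\text{in }V,
\]
which is \eqref{e.qmart}.
\end{proof}

\begin{lemma}\label{l.energy}
We have $\eps^2\,\E\,k_V\le C$ and $\E\sum_{k=1}^{k_V}|q_k-q_{k-1}|^2\le C$.
\end{lemma}

\begin{proof}
Let $k\le k_V$. By \eqref{e.step} and \eqref{e.holder}, $v(x_k)-v(x_{k-1})=\eps\sigma_k|q_{k-1}|+o(\eps)$ uniformly. By \eqref{e.dpp}, this increment has conditional mean $-\eps^2f(x_{k-1})$. Hence for a large fixed $\lambda$ and small $\eps$,
\[
\E\bigl[e^{\lambda v(x_k)}\bigm|\mathcal F_{k-1}\bigr]\ge e^{\lambda v(x_{k-1})}+c\,\eps^2 .
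\]
As $v$ is bounded, optional stopping gives the first assertion. By \eqref{e.qmart},
\[
\E\bigl[\,|q_k-q_{k-1}|^2\bigm|\mathcal F_{k-1}\bigr]\le\E\bigl[\,|q_k|^2-|q_{k-1}|^2\bigm|\mathcal F_{k-1}\bigr]+C\eps^2 .
\]
Summing over $k\le k_V$ gives the second.
\end{proof}

We use the following case of a theorem of Kurtz and Protter \cite[Theorem~2.2]{KP}. Suppose that adapted c\`adl\`ag pairs $(H^\eps,Y^\eps)$ converge in law to $(H,Y)$. Suppose that $Y^\eps$ is a martingale plus a process of finite variation, whose expected quadratic variation and expected total variation, respectively, are bounded uniformly in $\eps$ on compact time intervals. Then $(H^\eps,Y^\eps,\int H^\eps_-\,dY^\eps)$ converges in law to $(H,Y,\int H_-\,dY)$.

\begin{proof}[Proof of Theorem~\ref{t.limit}]
Write $k(t)=\lfloor t/\eps^2\rfloor\wedge k_V$ and $\tau^\eps=\eps^2k_V$, and define
\[
B^\eps_t=\eps\sum_{k\le t/\eps^2}\sigma_k,\qquad Q^\eps_t=q_{k(t)},\qquad M^\eps_t=Q^\eps_t+\eps^2\sum_{k<k(t)}\nabla f(x_k).
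\]
By Lemmas~\ref{l.exact} and~\ref{l.energy}, $M^\eps$ is a martingale with $\E[M^\eps]_\infty\le C$. Summing \eqref{e.step}, we get
\begin{equation}\label{e.decomp}
X^\eps_t=x_0+\eta\sum_{k\le k(t)}\xi_k+\int_0^{t\wedge\tau^\eps}N(Q^\eps_{s-})\,dB^\eps_s+A^\eps_t,
\end{equation}
where
\[
A^\eps_t=\eps\sum_{k\le k(t)}\sigma_k\bigl(N(q_k)-N(q_{k-1})\bigr).
\]

The sum of the trembles is a martingale whose second moment is at most $\eta^2\,\E\,k_V\le C\mu^2$, so it tends to zero uniformly in probability. The stochastic integral is a martingale with increments of size at most $\eps$, at times spaced $\eps^2$ apart. Its laws are therefore tight, with continuous limit points. The same holds for $A^\eps$ by Lemma~\ref{l.energy}, because the Cauchy--Schwarz inequality gives
\[
|A^\eps_t-A^\eps_s|\le C\,(|t-s|+\eps^2)^{1/2}\Bigl(\sum_{k\le k_V}|q_k-q_{k-1}|^2\Bigr)^{1/2}.
\]
This proves tightness and continuity of the limits.

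Pass to a subsequence along which $(X^\eps,B^\eps,\tau^\eps)$ converges in law to $(X,B,\tau')$. By \eqref{e.conv}, $Q^\eps$ and $M^\eps$ converge jointly with these to
\[
Q_t=\nabla u(X_t),\qquad M_t=Q_t+\int_0^{t\wedge\tau'}\nabla f(X_s)\,ds .
\]
The processes $B^\eps_t$, $(B^\eps_t)^2-\eps^2\lfloor t/\eps^2\rfloor$ and $M^\eps_t$ are martingales, and for each $t$ they are uniformly integrable in $\eps$. Hence $B$ is a Brownian motion and $M$ a martingale for the right-continuous filtration generated by $(X_t,B_t,t\wedge\tau')$, and $\tau'$ is a stopping time.

By the Kurtz--Protter theorem, the integral in \eqref{e.decomp} converges, jointly with the other processes, to $\int_0^{t\wedge\tau'}\nu(X_s)\,dB_s$. For the last term, Taylor's formula and Lemma~\ref{l.energy} give
\[
A^\eps_t=\int_0^tDN(Q^\eps_{s-})\,d[M^\eps,B^\eps]_s+R^\eps_t,\qquad\E\sup_t|R^\eps_t|\le C\eps .
\]
Since
\[
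[M^\eps,B^\eps]=M^\eps B^\eps-\int M^\eps_-\,dB^\eps-\int B^\eps_-\,dM^\eps,
\]
the same theorem shows that $[M^\eps,B^\eps]$ converges jointly to $[M,B]$. Its expected total variation on $[0,t]$ is at most $(t\,\E[M^\eps]_\infty)^{1/2}$. One more application then shows that $A^\eps$ converges jointly to
\[
\int DN(Q)\,d[M,B]=[\nu(X),B].
\]

Thus \eqref{e.mart} and \eqref{e.traj} hold with $\tau'$ in place of $\tau$. By Lemma~\ref{l.energy}, $\tau'$ is finite. Since $X_{\tau'}\notin V$, the exit time $\tau$ is at most $\tau'$, and stopping at $\tau$ produces a tug-of-war trajectory. Finally, Fatou's lemma bounds $\E|M_t-M_0|^2$ uniformly in $t$, so $\E\int_0^\tau|b_t|^2\,dt\le C\,\E[M]_\infty<\infty$.
\end{proof}

\section{Uniqueness of the limit}\label{s.unique}

When $u$ is $C^2$, the drift in \eqref{e.sde} is merely continuous and the noise has rank one, so the usual uniqueness theorems do not apply. The martingale condition \eqref{e.mart} makes up for the missing derivative: it bounds the difference of two drifts by the difference of two gradients.

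\begin{proof}[Proof of Theorem~\ref{t.unique}]
Given two tug-of-war trajectories $X$ and $X'$ from $x_0$, use the coupling of Yamada and Watanabe. That is, drive them by the same Brownian motion $B$ and make them conditionally independent given $B$.

We check that the process $M$ of \eqref{e.mart} remains a martingale in the filtration of $(X,X',B)$. Let $G$ be a bounded function of $(X,B)$ up to time $s$, and let $G'$ be a bounded function of $X'$ up to time $s$. The increments of $B$ after time $s$ are independent of $(X',B)$ up to time $s$, so $\E[G'\mid B]$ depends only on $B$ up to time $s$. Hence for $t>s$,
\[
\E\bigl[(M_t-M_s)\,G\,G'\bigr]=\E\bigl[(M_t-M_s)\,G\;\E[G'\mid B]\bigr]=0 .
\]
The same argument applies to $M'$, $B_t$ and $B_t^2-t$.

Stop everything at $\tau\wedge\tau'$, where $\tau$ and $\tau'$ now denote the exit times of $X$ and $X'$, and put
\[
y(t)=\sup_{s\le t}\E|X_s-X'_s|^2 .
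\]
Since $\nabla u$ is Lipschitz, $d[M]_t\le C\,d[X]_t\le C\,dt$. So $\kappa$ is bounded, and likewise $\kappa'$. Then \eqref{e.ito} gives
\[
|b_t-b'_t|\le C\,|X_t-X'_t|+C\,|\kappa_t-\kappa'_t| .
\]
By the Kunita--Watanabe inequality and the Lipschitz continuity of $\nabla u$ and $\nabla f$, for $t\le1$ we have
\[
\E\int_0^t|\kappa_s-\kappa'_s|^2\,ds\le\E[M-M']_t=\E|M_t-M'_t|^2\le C\,y(t).
\]
Subtracting the two copies of \eqref{e.ito}, we obtain
\[
y(t)\le2\,\E\int_0^t|\nu(X_s)-\nu(X'_s)|^2\,ds+2t\,\E\int_0^t|b_s-b'_s|^2\,ds\le Ct\,y(t).
\]
So $y=0$ on an interval $[0,t_0]$. The argument repeats on consecutive intervals of the same length. Hence $X=X'$ up to $\tau\wedge\tau'$, which forces $\tau=\tau'$. This proves uniqueness in law.

The exit time of $X$ from $V_a$ is monotone in $a$. For all but countably many $a$, it is therefore almost surely continuous at $a$. For such $a$, stopping on exit from $V_a$ is almost surely a continuous operation on paths, under every limit law of $X^\eps$. By Theorem~\ref{t.limit} and uniqueness, all limit points of the stopped processes coincide. The last assertion of the theorem was noted after \eqref{e.ito}.
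\end{proof}

\section{Examples and counterexamples}\label{s.examples}

\subsection{Optimal play without a tremble need not converge}\label{s.annulus}
Let $\Omega=\{x\in\R^2:1<|x|<2\}$ and $f=0$. Let $F=0$ on $\{|x|\le1\}$ and $F=1$ on $\{|x|\ge2\}$. Then $u=|x|-1$, which is smooth and has no critical points. Take $\eps=1/m$, and play with $\eta=0$.

Consider the function equal to $j/(m+1)$ on the shell $1+(j-1)\eps<|x|<1+j\eps$, and to $j/m$ on the circle $|x|=1+j\eps$. It satisfies $\M v=v$ in $\Omega$, so it is the value of the game \cite[Corollary~2.3]{PSSW}. From shell $j$, every legal move into shell $j+1$ is optimal for player I, and every legal move into shell $j-1$ is optimal for player II.

Write $|x|=1+(j-1+\theta)\eps$ in shell $j$, and start near $|x|=3/2$ with $\theta=3/8$. Let player I always move to the next shell outward with $\theta=3/8$, and player II to the next shell inward with $\theta=5/8$. Whenever the mover changes, the radial displacement is only $3\eps/4$. The mover can use the rest of the step to turn counterclockwise about the origin through the angle $\eps/4$. In $\eps^{-1}$ turns, which is rescaled time $\eps$, the token then turns through an angle close to $1/8$ with high probability. So no subsequence of these optimal plays converges to a continuous path.

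\subsection{Aronsson's function}\label{s.aronsson}
Let $f=0$, and let $u=\frac34(|x_1|^{4/3}-|x_2|^{4/3})$ be the infinity harmonic function of \cite{Ar}. Let $X$ be any tug-of-war trajectory for $u$ in a set $V$ whose closure avoids the origin. Write $\nabla u(X)=(Q_1,Q_2)=Q$, so that $X=(Q_1^3,-Q_2^3)$.

A continuous martingale accumulates no quadratic variation on its zero set. Comparing martingale parts in \eqref{e.ito} therefore gives
\[
dQ_1=\mathbf 1_{\{Q_1\ne0\}}\frac{dB}{3Q_1|Q|},\qquad dQ_2=-\mathbf 1_{\{Q_2\ne0\}}\frac{dB}{3Q_2|Q|}.
\]
At times when $Q_2=0$, the drift of $Q_1^3$ is $1/(3Q_1|Q|^2)\ne0$, whereas $b\perp\nu$ forces it to vanish. So these times form a null set, and the same is true of the times when $Q_1=0$. Consequently $Q\cdot dQ=0$.

Write $Q=e^{\ell+i\vartheta}$. It\^o's formula shows that $\vartheta$ is a local martingale and that
\[
d\ell=\tfrac12\,d[\vartheta],\qquad dt=9\,Q_1^2Q_2^2\,|Q|^2\,d[\vartheta].
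\]
Thus $\vartheta$ is a Brownian motion when parametrized by $2\ell$, and the original clock can be recovered from it. The law of $X$ is therefore unique. The convergence asserted in Theorem~\ref{t.unique} follows, even though the drift in \eqref{e.sde} is infinite on the axes.

Now put $ds=dt/(18|Q|^2)$ and $dW=-2\,dB/(3|Q|)$. Both $Z=Q_1^2$ and $Z=-Q_2^2$ satisfy
\[
dZ=\frac{2\,ds}{Z}-dW,\qquad d[W]=8\,ds .
\]
This is the centered Loewner equation of $\mathrm{SLE}_8$, for two boundary points on opposite sides of the tip.

\subsection{Trajectories need not be unique}\label{s.nonunique}
Rotating the last example about the $x_1$-axis gives the infinity harmonic function
\[
u=\tfrac34\bigl(|x_1|^{4/3}-(x_2^2+x_3^2)^{2/3}\bigr)
\]
on $\R^3$. Its gradient is tangent to every plane that contains the axis. In each such plane, the process of Section~\ref{s.aronsson} started at $(1,0,0)$ is a tug-of-war trajectory for $u$. These processes spend zero time on the axis, so different planes give different laws. Hence the uniqueness assertion of Theorem~\ref{t.unique} fails for general $u$.

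\section{Additional open problems}\label{s.open}

\begin{enumerate}
\item When there are several tug-of-war trajectories, as in Section~\ref{s.nonunique}, can optimal play have different limits along different sequences $\eps\to0$?
\item Do Theorems~\ref{t.grad} and~\ref{t.limit} hold for smaller trembles, with $3/2\le\gamma<2$? The restriction $\gamma<3/2$ entered only in Lemma~\ref{l.mirror}, where we allowed the players to carry the pair of tokens a distance $J\eps$ in $J$ turns.
\item For nonsmooth $u$, is the drift $b_t$ equal, for almost every $t$, to the curvature vector of a gradient line of $u$ through $X_t$?
\end{enumerate}

\end{document}
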